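\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Many-body scattering in twisted waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ quantum hard spheres moving in single file along a constantly twisted tube. The spheres may be neutral, or may repel each other by short-range or Coulomb forces. The system has no Galilean invariance, and its kinetic energy is given by infinitely many band functions, which need not be convex and may cross. We prove that the wave operators, modified in the Coulomb case, exist and are asymptotically complete. This holds for every $N$, all masses and all energies, without spectral hypotheses. The proof has two parts. The first is a local decay estimate which remains valid at all thresholds. The second shows that, for arbitrary non-affine analytic dispersion relations on the line, local decay of a single orbit forces it to be asymptotically free.
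\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\omega\subset\R^2$ with $C^2$ boundary, and a number $\beta\in\R$. If $\omega$ is moved along the third axis and turned at the rate $\beta$, it sweeps out the twisted tube
$$
\Omega=\{(\mathsf r(\beta s)y,\,s)\ :\ y\in\omega,\ s\in\R\},
$$
where $\mathsf r(\theta)$ is the clockwise rotation of the plane by the angle $\theta$. Let $h$ be the Dirichlet Laplacian in $L^2(\Omega)$.

The scattering of one particle in such a tube was studied by Briet, Kova\v r\'{\i}k and Raikov \cite{BKR}. They proved asymptotic completeness for decaying perturbations of the twisting. Their main difficulty was that the band functions of $h$ may have many stationary points and crossings; see \cite{GN} for a general theory of such operators.

The aim of this article is to pass from one particle to any number of interacting particles. For quadratic kinetic energy, $N$-body asymptotic completeness is due to Sigal and Soffer \cite{SS1} in the short-range case (see also Graf \cite{Gra}). In the Coulomb case it is due to Derezi\'nski \cite{D2} and to Sigal and Soffer \cite{SS2}. Hard cores are treated in \cite{Gri}. These proofs use the Galilean structure, which twisting destroys.

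For non-quadratic kinetic energy, $N$-body completeness is a long-standing open problem, see \cite[Section 7.2]{BDN} and \cite{Kr}. Mourre estimates are known under structural assumptions \cite{D1,Ge}. Completeness is known for charge transfer models \cite{Zi}, for a particular three-body system at negative energies \cite{BS}, and for three particles in $\R^3$ under spectral and dispersive hypotheses on the two-body subsystems \cite{SW}. Apart from weak coupling arguments in the spirit of \cite{IO} and exactly solvable models, we know of no published completeness theorem for all $N$ which allows non-convex or crossing band functions.

We prove such a theorem for hard spheres which are too large to overtake each other in the tube, see Theorem \ref{main}. They may also interact through repulsive potentials of any strength, including the Coulomb potential. Attractive forces, overtaking particles and non-constant twisting are not covered.

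The proof starts from the observation that a weighted sum of the screw momenta of the particles increases in time. As in the work of Kato \cite{Ka} and Lavine \cite{La} on positive commutators, this bounds the time integral of the forces. For hard spheres it controls only the Cauchy data on the collision surfaces. We turn this into a bound on the wave function itself by a shift of contour, borrowed from the Malgrange--Ehrenpreis construction of fundamental solutions \cite{Ma}. The result, Theorem \ref{decay}, has no exceptional energies.

It remains to exclude groups of particles which separate sublinearly in time. With Coulomb forces this is the hard step already in the Galilean case, where one first bounds the size of such a group by a power of $t$ less than one \cite{D2}. That bound uses the positivity of the internal kinetic energy. Our thresholds may be degenerate saddle points, so we argue differently. We show that the state of such a group would be almost stationary, in a suitable frame, on each dyadic time interval. Its time average is then a quasimode, and testing the earlier history of the orbit against this quasimode gives a contradiction. The argument needs no repulsivity, no Mourre estimate and no induction on $N$. We therefore state it separately, as Theorem \ref{crit}.

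The article is arranged as follows. Section \ref{s2} contains the statements. Theorem \ref{decay} is proved in Section \ref{s3}. Section \ref{s4} collects propagation estimates, which are used in Section \ref{s5} to prove Theorem \ref{crit}. In Section \ref{s6} we deduce Theorem \ref{main}.

\section{Main results}\label{s2}

\subsection{Notation}
We write $\jb{r}=(1+|r|^2)^{1/2}$. The $L^2$ scalar product $(\cdot,\cdot)$ is antilinear in its first argument, and $\|\cdot\|$ is the $L^2$ norm. The relation $f\asymp g$ means that $f/g$ lies between two positive constants. A function defined on a subset is extended by zero.

The $j$-th particle has position $x_j\in\Omega$, with coordinates $(y_j,s_j)\in\omega\times\R$. For $N$ particles we put $s=(s_1,\dots,s_N)$ and $D=-i\nabla_s$, and denote by $k$ the variable dual to $s$.

\subsection{Free particles}
In the coordinates $(y,s)$, the quadratic form of $h$ is
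$$
\int_{\omega\times\R}\big(|\nabla_y u|^2+|\partial_su+\beta\partial_\varphi u|^2\big)\,dy\,ds,\qquad u\in H^1_0(\omega\times\R),
$$
where $\partial_\varphi$ is the angular derivative in $y$. This form is equivalent to $\|u\|^2_{H^1}$. The Fourier transform in $s$ decomposes $h$ into the fibers $h(k)=-\Delta_\omega+(k-i\beta\partial_\varphi)^2$, $k\in\R$.

We use the following facts from \cite[Section 5]{BKR}. The operator $h(k)$ has an orthonormal basis of eigenfunctions $\phi_n(k)$, $n\in\N$, with eigenvalues $\lambda_n(k)$, and both are real analytic in $k\in\R$. We have $\lambda_n(k)\ge ck^2$ with $c>0$, so no $\lambda_n$ is affine. Only finitely many $\lambda_n$ take a value below any given level.

Let $N\ge2$, and let $\mu_1,\dots,\mu_N>0$ be half the inverse masses. The free Hamiltonian in $L^2(\Omega^N)$ is $H_0=\sum_j\mu_jh_j$, where $h_j$ acts on $x_j$. For $\ell\in\N^N$ put
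$$
\E_\ell(k)=\sum_j\mu_j\lambda_{\ell_j}(k_j),\qquad \phi_\ell(k)=\bigotimes_j\phi_{\ell_j}(k_j),\qquad k\in\R^N .
$$
Define isometries $\II_\ell:L^2(\R^N)\to L^2(\Omega^N)$ by $\widehat{\II_\ell u}(k)=\hat u(k)\phi_\ell(k)$. Their ranges form an orthogonal decomposition of $L^2(\Omega^N)$, and $H_0\II_\ell=\II_\ell\,\E_\ell(D)$.

The group velocities $\bv=(\bv_1,\dots,\bv_N)$ are the commuting self-adjoint operators given by $\bv_j\II_\ell=\II_\ell\,(\partial_j\E_\ell)(D)$. For $i\ne j$ the kernel of $\bv_i-\bv_j$ is trivial. We denote by $\mathcal H_+$ and $\mathcal H_-$ the spectral subspaces of $\bv$ on which $\bv_1<\dots<\bv_N$ and $\bv_1>\dots>\bv_N$, respectively.

\subsection{The interacting system}
The particles are hard spheres of diameter $a$ whose centres lie in $\Omega$. We assume that
\begin{equation}\label{size}
a^2>4R_\omega^2+\beta^2R_\omega^4,\qquad R_\omega:=\sup_{y\in\omega}|y| .
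\end{equation}
Two centres then never lie in the same cross-section, so the order of the particles is conserved. After relabelling, the configuration space is
$$
\CC=\{x\in\Omega^N:\ s_1<\dots<s_N,\quad |x_i-x_j|>a\ \text{ for } i<j\}.
$$

The pair potentials $V_{ij}\in C^1([a,\infty);\R)$, $i<j$, are assumed to satisfy
\begin{equation}\label{pot}
V_{ij}'\le0,\qquad V_{ij}(d)=Z_{ij}\,d^{-1}+O(d^{-1-\epsilon})\quad\text{as } d\to\infty,
\end{equation}
with $Z_{ij}\ge0$ and $\epsilon\in(0,1]$. Each of them is also assumed to satisfy one of the following conditions:
\begin{itemize}
\item[(V1)] $|V_{ij}'(d)|\asymp d^{-2m_{ij}}$ for some real $m_{ij}\ge1$;
\item[(V2)] $V'_{ij}(d)=O(d^{-n})$ for all $n$, and $V_{ij}^2\le C|V_{ij}'|$.
\end{itemize}
Condition (V1) covers the Coulomb potential and all powers $d^{-\alpha}$ with $\alpha>1$. Condition (V2) covers $V_{ij}=0$ and the Yukawa and Gaussian potentials. In both cases $V_{ij}^2\le C|V'_{ij}|$.

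Let $H_\CC$ be the operator $-\sum_j\mu_j\Delta_{x_j}$ in $L^2(\CC)$ with form domain $H^1_0(\CC)$. The Hamiltonian is
$$
H=H_\CC+V,\qquad V=\sum_{i<j}V_{ij}(|x_i-x_j|).
$$
We write $\psi_t=e^{-itH}\psi$.

\subsection{Existence and completeness of the wave operators}
Following Dollard \cite{Do}, put
\begin{equation}\label{dollard}
I(z)=\sum_{i<j}\frac{Z_{ij}}{|z_i-z_j|},\qquad U_0(t)=\exp\big(-itH_0-i\,\mathrm{sgn}(t)\log|t|\;I(\bv)\big).
\end{equation}
If all $Z_{ij}$ vanish, then $U_0(t)=e^{-itH_0}$.

\begin{theorem}\label{main}
Assume \eqref{size} and \eqref{pot}, and let each $V_{ij}$ satisfy {\rm(V1)} or {\rm(V2)}. Then the wave operators
$$
W_\pm\phi=\lim_{t\to\pm\infty}e^{itH}\one_\CC\,U_0(t)\phi,\qquad\phi\in\mathcal H_\pm,
$$
exist, intertwine $H_0$ and $H$, and map $\mathcal H_\pm$ unitarily onto $L^2(\CC)$. Thus for every $\psi\in L^2(\CC)$,
$$
\lim_{t\to\pm\infty}\|e^{-itH}\psi-U_0(t)W_\pm^*\psi\|=0 .
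$$
\end{theorem}

\begin{cor}\label{corr}
Under the same assumptions:
\begin{itemize}
\item[(a)] the spectrum of $H$ is purely absolutely continuous;
\item[(b)] the scattering operator $W_+^*W_-:\mathcal H_-\to\mathcal H_+$ is unitary;
\item[(c)] the asymptotic velocities exist and are almost surely distinct: for every $F\in C_0^\infty(\R^N)$, the operators $e^{itH}F(s/t)e^{-itH}$ converge strongly to $W_\pm F(\bv)W_\pm^*$ as $t\to\pm\infty$.
\end{itemize}
\end{cor}

Both statements are proved in Section \ref{s6}. They rest on the next two theorems.

\subsection{Local decay}

\begin{theorem}\label{decay}
Under the assumptions of Theorem \ref{main}, for every $\Lambda>0$ there exist $M\ge1$ and $C$ such that all $\psi\in\operatorname{Ran}\one_{[0,\Lambda]}(H)$ satisfy
\begin{equation}\label{ld}
\sum_{i<j}\int_\R\Big(\big\|\jb{s_j-s_i}^{-M}\psi_t\big\|^2_{H^1}+\big\||V_{ij}'(|x_i-x_j|)|^{1/2}\psi_t\big\|^2\Big)dt\le C\|\psi\|^2 .
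\end{equation}
\end{theorem}

\begin{remark}
No thresholds are removed from $[0,\Lambda]$. The first term in \eqref{ld} is finite because of the interaction. For free particles in a straight tube, the corresponding integral diverges in general, however large $M$ is.
\end{remark}

\subsection{A criterion for asymptotically free motion}
The last result concerns scalar functions on $\R^N$ and makes no reference to the waveguide. Let $\E(k)=\sum_j\varepsilon_j(k_j)$, where the functions $\varepsilon_j:\R\to\R$ are real analytic and not affine. For $i<j$, let $w_{ij}(r)=\jb r^{-m_{ij}}$ with $m_{ij}\ge1$, and let $U_{ij}\in C^1(\R;\R)$ satisfy
\begin{equation}\label{U}
|U_{ij}'|\le Cw_{ij}^2,\qquad U_{ij}(r)=Z_{ij}|r|^{-1}+O(|r|^{-1-\epsilon})\quad\text{as }|r|\to\infty .
\end{equation}
Here $Z_{ij}$ may have either sign. We regard $w_{ij}$ and $U_{ij}$ as functions of $r=s_j-s_i$.

\begin{theorem}\label{crit}
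Let $u\in C^1([1,\infty);L^2(\R^N))$ be bounded, with $\hat u(t)$ supported in a fixed compact set. Suppose that
\begin{equation}\label{eq}
i\partial_tu=\Big(\E(D)+\sum_{i<j}U_{ij}\Big)u+\sum_{i<j}g_{ij},
\end{equation}
where, for all $i<j$,
\begin{equation}\label{sq}
\int_1^\infty\big(\|w_{ij}u\|^2+\|w_{ij}^{-1}g_{ij}\|^2\big)\,dt<\infty .
\end{equation}
Then, with $I$ as in \eqref{dollard}, the function $\exp\big(it\E(D)+i\log t\;I(\nabla\E(D))\big)u(t)$ converges in $L^2(\R^N)$ as $t\to\infty$.
\end{theorem}

\section{Proof of Theorem \ref{decay}}\label{s3}

\subsection{The geometry of collisions}
Let two points of $\Omega$ have coordinates $(y,s)$ and $(y',s+r)$ with $r>0$. Their distance $d$ is given by $d^2=r^2+|y-\mathsf r(\beta r)y'|^2$. Therefore
\begin{equation}\label{dist}
r^2\le d^2\le r^2+4R_\omega^2,\qquad |d\,\partial_rd-r|\le|\beta|R_\omega^2 .
\end{equation}
Put $r_*=(a^2-4R_\omega^2)^{1/2}$. By \eqref{size} we have $r_*>|\beta|R_\omega^2$. So $d\le a$ for $r\le r_*$, and $\partial_rd\asymp1$ for $r\ge r_*$. By the implicit function theorem, the condition $d>a$ is equivalent to $r>r_0(y,y')$, where $r_0$ is a Lipschitz function with values in $[r_*,a]$. Hence
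$$
\CC=\{\varrho>0\},\qquad \varrho:=\min_{i<j}\frac{s_j-s_i-r_0(y_i,y_j)}{j-i}.
$$
The function $\varrho$ is Lipschitz. Let $\mathbf n=(1,2,\dots,N)$. The translation $s\mapsto s+\tau\mathbf n$ increases $\varrho$ by exactly $\tau$, and it preserves the quadratic form $q$ of $H_0$. Its generator is $Q=\mathbf n\cdot D$.

\subsection{The transfer of momentum}
We regard $H_0$ as a map from $H_0^1(\Omega^N)$ to its dual $H^{-1}(\Omega^N)$. For $u\in\mathrm D(H_\CC)$, the distribution $H_0u-H_\CC u$ is carried by the collision surfaces. The next lemma estimates it without using any regularity of $u$ near the edges of $\CC$.

\begin{lemma}\label{flux}
For all $u\in \mathrm D(H_\CC)$,
$$
\|H_0u-H_\CC u\|^2_{H^{-1}}\le C\,\mathfrak b[u],\qquad \mathfrak b[u]:=-2\operatorname{Im}(H_\CC u,Qu).
$$
\end{lemma}

\begin{proof}
Put $f=H_\CC u$ and $G=H_\CC^{-1}\oplus0$. For $\tau>0$, the operator $G_\tau=e^{-i\tau Q}Ge^{i\tau Q}$ is the corresponding Dirichlet inverse for the set $\{\varrho>\tau\}\subset\CC$. Thus $G_\tau f$ is the $q$-orthogonal projection of $u=Gf$ onto $H^1_0(\{\varrho>\tau\})$. It vanishes in the layer $L_\tau=\{0<\varrho<\tau\}$, so
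$$
c\int_{L_\tau}|\nabla u|^2\le q[u-G_\tau f]=(f,(G-G_\tau)f).
$$
Moreover,
$$
(f,(G_\tau-G)f)=\big(f,(e^{-i\tau Q}-1)Ge^{i\tau Q}f\big)+\big((e^{-i\tau Q}-1)Gf,f\big).
$$
Since $QG$ is bounded, $\tau^{-1}(e^{-i\tau Q}-1)G\to-iQG$ strongly. It follows that
\begin{equation}\label{layer}
\limsup_{\tau\downarrow0}\ \frac1\tau\int_{L_\tau}|\nabla u|^2\le C\,\mathfrak b[u].
\end{equation}

Let $\phi\in C_0^\infty(\Omega^N)$. Let $\kappa_\tau$ be equal to $1$ where $\varrho\le0$, to $1-\varrho/\tau$ in $L_\tau$, and to $0$ elsewhere. Then $(1-\kappa_\tau)\phi\in H^1_0(\CC)$, whence
$$
q(\phi,u)-(\phi,f)=q(\kappa_\tau\phi,u)-(\kappa_\tau\phi,f).
$$
The integrals on the right extend over $L_\tau$ only. Those in which $\kappa_\tau$ is not differentiated tend to zero with $\tau$. The others are bounded by $C\tau^{-1}\|\phi\|_{L^2(L_\tau)}\|\nabla u\|_{L^2(L_\tau)}$. Each line parallel to $\mathbf n$ meets $L_\tau$ in an interval of length $|\mathbf n|\tau$. The one-dimensional Sobolev inequality therefore gives $\|\phi\|^2_{L^2(L_\tau)}\le C\tau\|\phi\|^2_{H^1}$. Letting $\tau\downarrow0$ and using \eqref{layer}, we obtain the claim.
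\end{proof}

Now let $\psi\in\operatorname{Ran}\one_{[0,\Lambda]}(H)$. Then $t\mapsto\psi_t$ is smooth with values in $H^1_0(\CC)$, and $|(\psi_t,Q\psi_t)|\le C\|\psi\|^2$. We have
$$
\frac d{dt}(\psi_t,Q\psi_t)=\mathfrak b[\psi_t]-(\psi_t,(\mathbf n\cdot\nabla_sV)\psi_t).
$$
Since $V_{ij}'\le0$ and $\partial_rd\asymp1$, we have $-\mathbf n\cdot\nabla_sV\ge c\sum|V_{ij}'|$ on $\CC$. Both terms on the right are thus non-negative, and the time integral of each is at most $C\|\psi\|^2$. This bounds the second term in \eqref{ld}.

Next put
$$
F(t)=(H_0-i\partial_t)\psi_t=(H_0-H_\CC)\psi_t-V\psi_t .
$$
Lemma \ref{flux} and the inequality $V_{ij}^2\le C|V_{ij}'|$ give
\begin{equation}\label{source}
\int_\R\big(\|F(t)\|^2_{H^{-1}}+\|V\psi_t\|^2\big)\,dt\le C\|\psi\|^2 .
\end{equation}

\subsection{An estimate in a half-space}

\begin{lemma}\label{half}
Fix $\Lambda>0$ and $i<j$, and write $r=s_j-s_i$. There exist $M$ and $C$ such that
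$$
\|\jb r^{-M}u\|_{H^1}\le C\|(H_0-E)u\|_{H^{-1}}
$$
for all real $E$ with $|E|\le\Lambda+1$, and all $u\in H^1_0(\Omega^N)$ supported in $\{r\ge0\}$.
\end{lemma}

\begin{proof}
Take $r$ as one of the linear coordinates in $\R^N$, and write the dual variables as $k=(\zeta,k')$, with $\zeta$ dual to $r$. The fiber
$$
P(E,k)=\sum_n\mu_nh(k_n)-E:\ H^1_0(\omega^N)\to H^{-1}(\omega^N)
$$
is a polynomial in $(E,k)$ whose values are Fredholm operators of index zero. We equip $H^1_0(\omega^N)$ with the norm $(\|\nabla_y\phi\|^2+\jb k^2\|\phi\|^2)^{1/2}$, and $H^{-1}(\omega^N)$ with the dual norm.

Suppose that $E$ and $k'$ are real, $|E|\le\Lambda+1$ and $|\operatorname{Im}\zeta|\le1$. If $|k|$ is large, the real part of the form of $P$ is coercive, and $P^{-1}$ is uniformly bounded. In particular, by the analytic Fredholm theorem, $P^{-1}$ is meromorphic in $\zeta$ for each such $(E,k')$.

Near any real point $(E,k)$, a finite-dimensional reduction writes $P^{-1}$ as a holomorphic operator function divided by a holomorphic determinant. This determinant does not vanish identically in $\zeta$. By the Weierstrass preparation theorem, it is a non-vanishing function times a monic polynomial in $\zeta$. Finitely many such neighbourhoods cover the compact set of real points which remains to be considered. Hence there are $n\in\N$, $\delta_0>0$ and $C$ with the following property. For every real $(E,k')$ with $|E|\le\Lambda+1$, there is a set $\mathcal Z\subset\mathbb C$ of at most $n$ points such that
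$$
\|P(E,\zeta,k')^{-1}\|\le C\big(1+\operatorname{dist}(\zeta,\mathcal Z)^{-n}\big),\qquad|\operatorname{Im}\zeta|\le\delta_0 .
$$
Given $\delta\in(0,\delta_0]$, we can therefore choose $\delta'\in[\delta/2,\delta]$, depending on $(E,k')$, such that $\|P^{-1}\|\le C\delta^{-n}$ on the whole line $\operatorname{Im}\zeta=-\delta'$.

Put $g=(H_0-E)u$. Let $u_{k'}$ and $g_{k'}$ be the Fourier transforms of $u$ and $g$ in the longitudinal variables other than $r$. Both are supported in $\{r\ge0\}$. On such distributions, multiplication by $e^{-\alpha r}$ is bounded in the $H^{\pm1}$ norms, uniformly in $k'$ and $\alpha\in[0,1]$. Plancherel's theorem on the line $\operatorname{Im}\zeta=-\delta'$ now gives
$$
\|e^{-\delta r}u_{k'}\|_{H^1}\le C\|e^{-\delta' r}u_{k'}\|_{H^1}\le C\delta^{-n}\|e^{-\delta'r}g_{k'}\|_{H^{-1}}\le C\delta^{-n}\|g_{k'}\|_{H^{-1}} .
$$
The outer terms do not involve $\delta'$. Squaring and integrating in $k'$, we get $\|e^{-\delta r}u\|_{H^1}\le C\delta^{-n}\|g\|_{H^{-1}}$. Finally, for $r\ge0$ we have $\jb r^{-n-1}\le C\sum_\delta\delta^{n+1}e^{-\delta r}$, where $\delta$ runs over $\delta_0,\delta_0/2,\delta_0/4,\dots$. This proves the lemma with $M=n+1$.
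\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $\vartheta$ be a Schwartz function with $\vartheta(0)=1$ whose Fourier transform is supported in $[-1,1]$. For $T\ge1$ put $u(t)=\vartheta(t/T)\psi_t$. Then
$$
(H_0-i\partial_t)u=\vartheta(t/T)F(t)-iT^{-1}\vartheta'(t/T)\psi_t .
$$
By \eqref{source}, the norm of the right-hand side in $L^2(\R;H^{-1})$ is at most $C\|\psi\|$, uniformly in $T$. The Fourier transform of $u$ in time is supported in $|E|\le\Lambda+1$ and in $\{s_j\ge s_i\}$. Lemma \ref{half} and Plancherel's theorem give
$$
\int_\R|\vartheta(t/T)|^2\,\|\jb{s_j-s_i}^{-M}\psi_t\|^2_{H^1}\,dt\le C\|\psi\|^2 .
$$
Let $T\to\infty$ and apply Fatou's lemma. The second term in \eqref{ld} was estimated above.
\end{proof}

\section{Propagation estimates}\label{s4}

In this section and the next, $u$ is as in Theorem \ref{crit}, and $\mathcal K$ is a compact set containing the support of every $\hat u(t)$. We modify $\E$ outside a neighbourhood of $\mathcal K$ so that $\E\in C_0^\infty(\R^N)$, and put $v=\nabla\E$.

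\subsection{Phase space observables}
Let $\mathcal S$ be the class of smooth functions $p(z,k)$ on $\R^{2N}$ which are bounded with all derivatives and compactly supported in $k$. For $t\ge1$ define $\Op_t(p)$ by
$$
\widehat{\Op_t(p)f}(k)=(2\pi)^{-N/2}\int e^{-ik\cdot s}p(s/t,k)f(s)\,ds .
$$
Thus functions of $s/t$ act first, and functions of $D$ act last. The kernel of $\Op_t(p)$ is $O(\jb{s-s'}^{-n})$ for every $n$. By \eqref{U} and Schur's test, the operators
\begin{equation}\label{weights}
w_{ij}^{\pm1}\Op_t(p)\,w_{ij}^{\mp1}\qquad\text{and}\qquad w_{ij}^{-1}[U_{ij},\Op_t(p)]\,w_{ij}^{-1}
\end{equation}
are bounded uniformly in $t$.

We use the standard semiclassical calculus with small parameter $1/t$, see \cite[Chapter 4]{Zw}. Products and adjoints correspond to products and conjugates of symbols, up to $O(t^{-1})$ in norm. If $p\ge0$, then $\operatorname{Re}\Op_t(p)\ge-Ct^{-1}$ (the sharp G\aa rding inequality). If $e(k)$ is real with bounded derivatives, then
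\begin{equation}\label{comm}
i[e(D),\Op_t(p)]=t^{-1}\Op_t(\nabla e\cdot\partial_zp)+O(t^{-2}).
\end{equation}
Let $e_1$ be a second such function. Integrating \eqref{comm} along the flow $z\mapsto z+\theta\nabla e(k)$ gives Egorov's formula for $\Theta=\exp(ite(D)+i\log t\;e_1(D))$:
\begin{equation}\label{egorov}
\Theta\Op_t(p)\Theta^*=\Op_t\big(p(z+\nabla e(k),k)\big)+O(t^{-1/2}).
\end{equation}
(The logarithmic phase contributes $O(t^{-1}\log t)$.)

Let $p\in\mathcal S$, and let $\partial_zp$ have compact support. By \eqref{eq}, \eqref{sq}, \eqref{weights} and \eqref{comm},
\begin{equation}\label{heis}
\frac d{dt}(u,\Op_t(p)u)=\frac1t\big(u,\Op_t((v-z)\cdot\partial_zp)u\big)+O(\iota(t)),
\end{equation}
where $\iota\in L^1(1,\infty)$ is a fixed function. The estimate is uniform for $p$ in bounded subsets of $\mathcal S$.

Taking $p$ independent of $z$, we see that the measures $|\hat u(t,k)|^2dk$ converge weakly as $t\to\infty$. We denote the limit by $\nu$. It is a finite measure on $\mathcal K$. The next lemma is a version of the propagation estimate of Graf \cite{Gra}; see also \cite{DG}.

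\begin{lemma}\label{graf}
Let $p\in\mathcal S$.
\begin{itemize}
\item[(a)] If $\supp p$ is compact and does not meet $\{z=v(k)\}$, then
$$\int_1^\infty\|\Op_t(p)u\|^2\,\frac{dt}t<\infty .$$
\item[(b)] If $p$ vanishes on $\{z=v(k)\}$, then $\|\Op_t(p)u\|\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le\kappa\in C_0^\infty(\R^N)$ be equal to $1$ on the $k$-support of $p$. Let $\Xi$ be a smooth non-decreasing function, equal to $0$ near $0$ and to $1$ near $+\infty$. Put $p_R=\kappa(k)\,\Xi(|z-v(k)|^2/R^2)$. Then $(v-z)\cdot\partial_zp_R\le0$. In case (a), we can choose $\Xi$ so that $(v-z)\cdot\partial_zp_1\le-c|p|^2$. Now (a) follows from \eqref{heis} and the sharp G\aa rding inequality.

The same two facts show that $\operatorname{Re}(u,\Op_t(p_R)u)$ has a limit $l(R)\ge0$, and that
$$
l(R)\le\operatorname{Re}(u(T),\Op_T(p_R)u(T))+o(1)\qquad\text{as }T\to\infty,
$$
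uniformly in $R\ge1$. By (a), applied to $p_R-p_{R'}$, the limit $l(R)$ does not depend on $R>0$. Let $R\to\infty$ and then $T\to\infty$. This gives $l(R)=0$. In case (b), for every $\delta>0$ we have $|p|^2\le\delta+Cp_R$ if $R$ is small enough. Hence $\limsup\|\Op_t(p)u\|^2\le C\delta$.
\end{proof}

\subsection{The frame moving with the clusters}\label{frame}
Let $\PP$ be a partition of $\{1,\dots,N\}$ into clusters. A pair $i<j$ is called \emph{internal} if $i$ and $j$ lie in the same cluster, and \emph{external} otherwise. For $\Gamma\in\PP$ put $K_\Gamma=\sum_{j\in\Gamma}k_j$. Suppose we are given:
\begin{itemize}
\item a point $k_0\in\mathcal K$ with $v_i(k_0)\ne v_j(k_0)$ for all external pairs;
\item a real function $e(k)$, bounded with all derivatives, which depends only on the sums $K_\Gamma$ and satisfies $\nabla e(k_0)=v(k_0)=:z_0$.
\end{itemize}

Choose $\rho>0$ such that $z_i\neq z_j$ for all external pairs whenever $|z-z_0|\le4\rho$. Let $I_\PP\in C_0^\infty(\R^N;\R)$ coincide on this ball with $\sum_{\rm ext}Z_{ij}|z_i-z_j|^{-1}$. Let $\chi\in C_0^\infty(\R^N;\R)$ be equal to $1$ for $|z-z_0|\le2\rho$ and to $0$ for $|z-z_0|\ge3\rho$. Let $B_0$ be a ball centred at $k_0$, in which $\E$ has not been modified, and so small that
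$$
|v-z_0|+|\nabla e-z_0|\le\rho/8\quad\text{in }B_0 .
$$
Choose $A_0\in C_0^\infty(\R^N;\R)$ and $\mathbf c\in C_0^\infty(\R^N;\R^N)$ such that
$$
A_0=\E-e,\qquad \mathbf c\cdot\nabla A_0=I_\PP(v)-I_\PP(\nabla e)\qquad\text{in }B_0 .
$$
Finally put
\begin{gather*}
A=A_0(D)+\sum_{\rm int}U_{ij},\qquad \Theta(t)=\exp\big(ite(D)+i\log t\;I_\PP(\nabla e(D))\big),\\
m(z,k)=\int_0^1\big[I_\PP\big(v(k)+\theta(z-v(k))\big)-I_\PP(v(k))\big]\frac{d\theta}\theta .
\end{gather*}
The phase $m$ is smooth and solves the transport equation
\begin{equation}\label{transport}
(z-v)\cdot\partial_zm=I_\PP(z)-I_\PP(v).
\end{equation}

\begin{lemma}\label{moving}
Let $b\in C_0^\infty(B_0;\R)$. Put $\sigma=e^{-im}\chi(z)b(k)$ and $\xi(t)=\Theta(t)\Op_t(\sigma)u(t)$. Then $\hat\xi(t)$ is supported in $\supp b$, and
\begin{equation}\label{close}
\|\xi(t)-\Theta(t)b(D)u(t)\|\to0,\qquad\|\one_{\{|s|\ge4\rho t\}}\mathbf c(D)\xi(t)\|=O(t^{-1/2}).
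\end{equation}
Moreover,
\begin{equation}\label{xi}
i\partial_t\xi=A\xi+t^{-1}(\mathbf c\cdot\nabla A_0)(D)\,\xi+\sum_{\rm int}f_{ij}+f_0+f_1,
\end{equation}
where:
\begin{itemize}
\item[(i)] for internal pairs, $\|w_{ij}\xi\|$ and $\|w_{ij}^{-1}f_{ij}\|$ belong to $L^2(dt)$;
\item[(ii)] $\|f_0\|$ belongs to $L^1(dt)$;
\item[(iii)] $f_1(t)$ is supported in $\{\rho t\le|s|\le4\rho t\}$, and the function
$$\gamma(t):=t\|f_1(t)\|+\|\one_{\{\rho t/2\le|s|\le8\rho t\}}\xi(t)\|$$
belongs to $L^2(dt/t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The symbol $\sigma-b$ vanishes on $\{z=v(k)\}$. So the first claim in \eqref{close} is Lemma \ref{graf}(b). The second follows from \eqref{egorov}, because $\sigma(z+\nabla e(k),k)$ is supported in $|z|\le3\rho+\rho/8$.

Write $X=\Op_t(\sigma)$. By \eqref{eq}, \eqref{comm} and \eqref{transport},
\begin{align*}
(i\partial_t-\E(D))Xu={}&t^{-1}\Op_t\big((I_\PP(v)-I_\PP(z))\sigma+p\big)u\\
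&+\sum_{i<j}X(U_{ij}u+g_{ij})+O(t^{-2}),
\end{align*}
where $p=ie^{-im}b\,(v-z)\cdot\nabla\chi$.

For external pairs we have $|s_j-s_i|\ge ct$ on the support of $\chi(s/t)$. Hence
$$
\sum_{\rm ext}XU_{ij}=t^{-1}\Op_t(I_\PP(z)\sigma)+O(t^{-1-\epsilon}),\qquad\|Xg_{ij}\|\le Ct^{-1}\|w_{ij}^{-1}g_{ij}\| .
$$
The terms with $I_\PP(z)$ cancel, and the errors are integrable in time. For internal pairs we write
$$
X(U_{ij}u+g_{ij})=U_{ij}Xu+\big([X,U_{ij}]u+Xg_{ij}\big)
$$
and use \eqref{weights}. The operator $\Theta$ is a function of the cluster momenta, so it commutes with $U_{ij}$ and $w_{ij}$ for internal pairs. Applying $\Theta$, we obtain \eqref{xi} with (i) and (ii), and with $t^{-1}\Theta\Op_t(p)u$ in place of $f_1$.

The symbol $p(z+\nabla e(k),k)$ has compact support in $\rho<|z|<4\rho$. By \eqref{egorov}, the part of $t^{-1}\Theta\Op_t(p)u$ outside $\{\rho t\le|s|\le4\rho t\}$ is $O(t^{-3/2})$. We add it to $f_0$ and call the rest $f_1$. Lemma \ref{graf}(a) applies to $p$, and gives $t\|f_1\|\in L^2(dt/t)$.

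Finally, let $F\in C_0^\infty(\{|z|>\rho/4\})$ be equal to $1$ for $\rho/2\le|z|\le8\rho$. Then
$$
\|F(s/t)\xi\|=\|\Op_t(F(z-\nabla e)\sigma)u\|+O(t^{-1/2}).
$$
On the support of this symbol $|z-v|\ge\rho/8$, so Lemma \ref{graf}(a) applies again.
\end{proof}

For fixed $s\neq0$, the set of $t$ with $\rho t\le|s|\le4\rho t$ has $dt/t$-measure at most $\log4$. By (iii) and the Cauchy--Schwarz inequality, every $\Phi\in L^2(\R^N)$ therefore satisfies
\begin{equation}\label{annulus}
\int_T^\infty|(\Phi,f_1(t))|\,dt\le2\|\Phi\|\Big(\int_T^\infty\gamma(t)^2\,\frac{dt}t\Big)^{1/2}.
\end{equation}

\section{Proof of Theorem \ref{crit}}\label{s5}

The main step is to show that two particles almost never have the same asymptotic velocity. Put
$$
\Sigma=\{k\in\R^N:\ \varepsilon_i'(k_i)=\varepsilon_j'(k_j)\ \text{ for some }i\ne j\}.
$$
This is a closed set of Lebesgue measure zero.

\subsection{The set of equal velocities}

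\begin{lemma}\label{strata}
The set $\Sigma\cap\mathcal K$ is a countable union of Borel sets $S$ with the following property. There is a partition $\PP$, with at least one internal pair, such that every $k_0\in S$ satisfies the hypotheses of Subsection \ref{frame} with a function $e$ which coincides with $\E$ on $S$ near $k_0$.
\end{lemma}

\begin{proof}
First split $\Sigma$ according to the partition $\PP$ of the indices into classes of equal velocity. Fix a cluster $\Gamma$, and consider the set of all $(k_j)_{j\in\Gamma}$ for which the numbers $\varepsilon_j'(k_j)$ have a common value $\upsilon$. Each $\varepsilon'_j$ is analytic and non-constant, so it has countably many critical values and discrete level sets. Our set is therefore a countable union of points and of analytic arcs $\upsilon\mapsto(k_j(\upsilon))_{j\in\Gamma}$. After splitting off countably many further points, we may assume that on each arc $K_\Gamma(\upsilon)$ is either constant or has a non-vanishing derivative.

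Along an arc, the energy $E_\Gamma=\sum_{j\in\Gamma}\varepsilon_j(k_j)$ satisfies $dE_\Gamma=\upsilon\,dK_\Gamma$. If $K_\Gamma'\ne0$, define $e_\Gamma$ by $e_\Gamma(K_\Gamma(\upsilon))=E_\Gamma(\upsilon)$. Then $e_\Gamma'(K_\Gamma(\upsilon))=\upsilon$. In the other cases, $K_\Gamma$ and $E_\Gamma$ are both constant. We then let $e_\Gamma$ be the affine function with $e_\Gamma(K_\Gamma)=E_\Gamma$ whose slope is the value of $\upsilon$ at $k_0$.

The sets $S$ are obtained by choosing one point or arc for each cluster. The function $e$ is $\sum_\Gamma e_\Gamma(K_\Gamma)$, with each $e_\Gamma$ cut off outside a neighbourhood of $K_\Gamma(k_0)$.
\end{proof}

\subsection{Absence of slowly separating clusters}

\begin{prop}\label{null}
We have $\nu(\Sigma)=0$.
\end{prop}

\begin{proof}
Suppose not. Then $\nu(S)>0$ for one of the sets of Lemma \ref{strata}. Choose $k_0\in S$ in the support of $\nu|_S$, and fix the corresponding objects of Subsection \ref{frame}. Note that $\nabla A_0(k_0)=0$, and that $A_0=0$ on $S$ near $k_0$.

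Let $\eta>0$ be small. By the regularity of $\nu$, there is a real smooth function $b$, supported in $|k-k_0|<\eta$, with
$$
\int b^2\,d\nu=1,\qquad\int_{\R^N\setminus S}b^2\,d\nu\le\eta .
$$
On $\supp b$ we have $|\mathbf c\cdot\nabla A_0|\le C\eta$. Let $\xi$ be given by Lemma \ref{moving}. By \eqref{close}, the measures $|\hat\xi(t)|^2dk$ converge weakly to $b^2d\nu$. In particular $\|\xi(t)\|\to1$, and we consider only times so large that $\|\xi\|\le2$. Below, the constants $C$ do not depend on $\eta$ or $b$. The terms written with $o(\cdot)$ and $O(\cdot)$ may depend on them.

\smallskip
\emph{Step 1: $\xi$ is almost constant on dyadic intervals.}
Put $N(t,\tau)=(\xi(t+\tau),\xi(t))$ for $\tau\ge0$. For internal pairs and every $\delta>0$ we have $\|U_{ij}\xi\|\le\delta+C_\delta\|w_{ij}\xi\|$. Hence, for fixed $\tau$, Duhamel's formula and \eqref{xi} give $\xi(t+\tau)-e^{-i\tau A_0(D)}\xi(t)\to0$ as $t\to\infty$. Therefore
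\begin{equation}\label{limit}
\Big|\lim_{t\to\infty}N(t,\tau)-1\Big|=\Big|\int(e^{i\tau A_0}-1)\,b^2\,d\nu\Big|\le2\eta\qquad\text{for all }\tau\ge0.
\end{equation}

Now let $\tau\le t$, and differentiate $N$ in $t$. The terms containing $A$ cancel. The two terms containing $\mathbf c\cdot\nabla A_0$ combine with the coefficient $t^{-1}-(t+\tau)^{-1}$. Using the support of $f_1$, we get
\begin{align*}
|\partial_tN|\le{}&C\eta\,\tau t^{-2}+2t^{-1}\gamma(t)\gamma(t+\tau)+2\|f_0(t)\|+2\|f_0(t+\tau)\|\\
&+\sum_{\rm int}\|w_{ij}^{-1}f_{ij}(t)\|\,\|w_{ij}\xi(t+\tau)\|
+\sum_{\rm int}\|w_{ij}^{-1}f_{ij}(t+\tau)\|\,\|w_{ij}\xi(t)\| .
\end{align*}
Integrate this over $t\ge L$. Together with \eqref{limit}, it gives $|N(L,\tau)-1|\le C\eta+o(1)$ as $L\to\infty$, uniformly in $\tau\in[0,L]$. Thus, for all large $L$ and all $t\in[L,2L]$,
\begin{equation}\label{stat}
|(\xi(t),\xi(L))-1|\le C\eta,\qquad\|\xi(t)-\xi(L)\|\le C\eta^{1/2}.
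\end{equation}

\smallskip
\emph{Step 2: a quasimode.}
Fix $0\le\vartheta\in C_0^\infty(1,2)$ with integral $1$, and put
$$
\Phi=\Phi_L=\frac1L\int\vartheta(t/L)\,\xi(t)\,dt .
$$
Then $\|\Phi\|\le2$ and $|(\Phi,\xi(L))-1|\le C\eta$. We average \eqref{xi} in the same way. The average of $i\partial_t\xi$ equals
$$
-iL^{-2}\int\vartheta'(t/L)\,\big(\xi(t)-\xi(L)\big)\,dt,
$$
and by \eqref{stat} its norm is at most $C\eta^{1/2}/L$. The term with $\mathbf c\cdot\nabla A_0$ contributes at most $C\eta/L$. The terms $f_0$ and $f_1$ contribute $o(1/L)$. Using (i) for the remaining terms, we find that for large $L$
\begin{equation}\label{quasi}
A\Phi=F_0+\sum_{\rm int}F_{ij},\qquad\|F_0\|\le\frac{C\eta^{1/2}}L,\qquad\|w_{ij}^{-1}F_{ij}\|+\|w_{ij}\Phi\|=o(L^{-1/2}).
\end{equation}
There is at least one internal pair. Since $\Phi_L$ is bounded, the last estimate implies that $\Phi_L\to0$ weakly.

\smallskip
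\emph{Step 3: a local bound for the velocity of the quasimode.}
For $R\ge1$ let
$$
X_R=\Op_R\Big(\sum_j\arctan(z_j)\,\partial_jA_0(k)\Big).
$$
By \eqref{weights} and \eqref{quasi}, for large $L$ and all $R\ge1$,
$$
|(\Phi,[A,X_R]\Phi)|+\sum_{\rm int}|(\Phi,[U_{ij},X_R]\Phi)|\le C\eta^{1/2}/L .
$$
On the other hand, by \eqref{comm},
$$
i[A_0(D),X_R]=\frac1R\sum_j(\partial_jA_0)(D)\,\jb{s_j/R}^{-2}\,(\partial_jA_0)(D)+O(R^{-2}),
$$
and this remainder does not depend on $b$. Consequently
\begin{equation}\label{mor}
\sum_j\big\|\jb{s_j/R}^{-1}(\partial_jA_0)(D)\Phi\big\|^2\le C\eta^{1/2}\frac RL+\frac CR .
\end{equation}

\smallskip
\emph{Step 4: testing the past against the quasimode.}
Fix a large $T$, and let $L>T$. By \eqref{xi},
\begin{align*}
|(\Phi,\xi(L))-(\Phi,\xi(T))|\le\int_T^L\Big(&|(A\Phi,\xi)|+\frac1t\big|\big((\nabla A_0)(D)\Phi,\mathbf c(D)\xi\big)\big|\\
&+\sum_{\rm int}|(\Phi,f_{ij})|+|(\Phi,f_0+f_1)|\Big)dt .
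\end{align*}
We estimate the contributions one by one.

That of $F_0$ is at most $C\eta^{1/2}$. Those of $F_{ij}$ and $f_{ij}$ are $o(L^{-1/2})\cdot O(L^{1/2})=o(1)$ as $L\to\infty$, by \eqref{quasi}, (i) and the Cauchy--Schwarz inequality. By (ii) and \eqref{annulus}, those of $f_0$ and $f_1$ tend to zero as $T\to\infty$, uniformly in $L$.

For the second term of the integrand we use the second estimate in \eqref{close}, and then \eqref{mor} with $R=t$. Its contribution is at most
$$
\int_T^L\Big(C\eta^{1/4}(t/L)^{1/2}+O(t^{-1/2})\Big)\frac{dt}t\le C\eta^{1/4}+O(T^{-1/2}).
$$

Let $L\to\infty$, so that $(\Phi_L,\xi(T))\to0$, and then let $T\to\infty$. We obtain $1-C\eta\le C\eta^{1/4}$. This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $k_0\in\mathcal K\setminus\Sigma$. Apply Lemma \ref{moving} to the partition into single particles, with $e=\E$ and $A_0=0$. There are no internal pairs, so \eqref{xi} reads $i\partial_t\xi=f_0+f_1$. By (ii) and \eqref{annulus}, $\xi(t)$ converges in norm. In $B_0$ we have $I_\PP(v)=I(v)$. By \eqref{close}, the conclusion of the theorem thus holds for $b(D)u$, whenever $b$ is real, smooth and supported close enough to $k_0$.

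Let $\delta>0$. By Proposition \ref{null}, there is a finite sum $b$ of such functions with $\int|1-b|^2d\nu\le\delta^2$. Then $\lim\|u-b(D)u\|\le\delta$. As $\delta$ is arbitrary, the theorem follows from the Cauchy criterion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Complex conjugation commutes with $H$ and $H_0$ and changes the sign of $\bv$. It is therefore enough to consider $t\to+\infty$.

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,a+1]$ and to $1$ on $[a+2,\infty)$. Put $J=\prod_{j<N}\chi_0(s_{j+1}-s_j)$. Multiplication by $J$ maps $\mathrm D(H_0)$ into $\mathrm D(H)$, and $\mathrm D(H)$ into $\mathrm D(H_0)$. The commutator $[H_0,J]$ is a sum of first-order operators with bounded coefficients, each supported in one of the slabs $a+1\le s_{j+1}-s_j\le a+2$.

\subsection{Existence}
This part follows Dollard \cite{Do}. Let $\phi=\II_\ell f$, where $\hat f$ is smooth and supported in a small closed ball on which the components of $v=\nabla\E_\ell$ are pairwise distinct. Such vectors span a dense subspace of $L^2(\Omega^N)$. On $\phi$, the operator $U_0(t)$ acts as the scalar multiplier $\exp(-it\E_\ell(D)-i\log t\;I(v(D)))$. Since $\phi$ decays rapidly in $s$, formula \eqref{egorov} gives
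\begin{equation}\label{vel}
\|(F(s/t)-F(\bv))\,U_0(t)\phi\|=O(t^{-1/2}),\qquad F\in C_0^\infty(\R^N).
\end{equation}
By density, the left-hand side tends to zero for every $\phi\in L^2(\Omega^N)$.

Suppose in addition that $v_1<\dots<v_N$ on the ball. Choose $\chi\in C_0^\infty(\{z_1<\dots<z_N\})$ equal to $1$ near $v(\supp\hat f)$. Integration by parts in $k$ shows that $(1-\chi(s/t))U_0(t)\phi$ is $O(t^{-n})$ in $H^1$ for every $n$. For large $t$, on the support of $\chi(s/t)$ we have $J=1$. There, by \eqref{pot} and \eqref{dist}, we also have $V=t^{-1}I(s/t)+O(t^{-1-\epsilon})$. Using \eqref{vel} with $F=\chi I$, we find
\begin{align*}
\Big\|\frac d{dt}e^{itH}JU_0(t)\phi\Big\|&=\big\|\big([H_0,J]+JV-t^{-1}JI(\bv)\big)U_0(t)\phi\big\|\\
&=O(t^{-1-\epsilon}+t^{-3/2}).
\end{align*}
Moreover, $\|(1-J)U_0(t)\phi\|\to0$. Hence $W_+$ exists and is isometric on $\mathcal H_+$, and $\|e^{-itH}W_+\phi-U_0(t)\phi\|\to0$ for $\phi\in\mathcal H_+$. It intertwines $H_0$ and $H$, because $U_0(t+\tau)U_0(t)^*\to e^{-i\tau H_0}$ strongly.

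\subsection{Completeness}
Let $\psi\in\operatorname{Ran}\one_{[0,\Lambda]}(H)$. By Theorem \ref{decay}, the function $\|(1-J)\psi_t\|^2$ is integrable. Its derivative is bounded, so it tends to zero. By Theorem \ref{decay} and \eqref{source}, the right-hand side of
\begin{equation}\label{Jpsi}
(i\partial_t-H_0)J\psi_t=VJ\psi_t-[H_0,J]\psi_t
\end{equation}
belongs to $L^2(\R;L^2)$. Hence $e^{-i\tau H_0}J\psi_t-J\psi_{t+\tau}\to0$ for each fixed $\tau$. Let $f\in C_0^\infty(\R)$ be equal to $1$ on $[0,\Lambda]$. Writing $f$ as a Fourier integral, we conclude that
\begin{equation}\label{bands}
\Big\|\psi_t-\sum_\ell\II_\ell u_\ell(t)\Big\|\to0,\qquad u_\ell(t):=B_\ell J\psi_t,\quad B_\ell:=\II_\ell^*f(H_0).
\end{equation}
Only finitely many $B_\ell$ are non-zero. Each is the Fourier multiplier with the smooth, compactly supported symbol $f(\E_\ell(k))\,(\phi_\ell(k),\cdot\,)_{L^2(\omega^N)}$. So $B_\ell$ is a convolution in $s$ with a rapidly decreasing kernel, and it obeys the same bounds \eqref{weights} as $\Op_t(p)$.

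We check that $u_\ell$ satisfies the hypotheses of Theorem \ref{crit}. Put $U_{ij}(r)=\chi_0(|r|)V_{ij}(|r|)$. In case (V1) keep the given exponent $m_{ij}$. In case (V2) let $m_{ij}$ be the number $M$ of Theorem \ref{decay}. In both cases \eqref{U} holds, and $\|w_{ij}\psi_t\|\in L^2(dt)$ by \eqref{ld}. By \eqref{dist},
$$
\big|V_{ij}(|x_i-x_j|)-U_{ij}(s_j-s_i)\big|\le Cw_{ij}^2\qquad\text{on }\CC .
$$
Applying $B_\ell$ to \eqref{Jpsi}, we get
\begin{align*}
\Big(i\partial_t-\E_\ell(D)-\sum_{i<j}U_{ij}\Big)u_\ell={}&\sum_{i<j}\big([B_\ell,U_{ij}]+B_\ell(V_{ij}-U_{ij})\big)J\psi_t\\
&-B_\ell[H_0,J]\psi_t .
\end{align*}
After multiplication by $w_{ij}^{-1}$, the $(i,j)$ term of the sum on the right has norm at most $C\|w_{ij}\psi_t\|$. We assign the part of the last term which comes from the $j$-th slab to the pair $(j,j+1)$. After multiplication by $w_{j,j+1}^{-1}$, it has norm at most $C\|\jb{s_{j+1}-s_j}^{-M}\psi_t\|_{H^1}$. Thus \eqref{eq} and \eqref{sq} hold.

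By Theorem \ref{crit} and \eqref{bands}, there is a vector $\phi\in L^2(\Omega^N)$ with $\|\psi_t-U_0(t)\phi\|\to0$. Let $F\in C_0^\infty(\R^N)$ be supported outside $\{z_1\le\dots\le z_N\}$. Then $F(s/t)\psi_t=0$ for $t>0$, and \eqref{vel} gives $F(\bv)\phi=0$. Since the operators $\bv_i-\bv_j$ have trivial kernels, it follows that $\phi\in\mathcal H_+$. Hence $\psi=W_+\phi$.

The range of the isometry $W_+$ is closed, and it contains all states of bounded energy. It is therefore the whole of $L^2(\CC)$. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{corr}]
The functions $\E_\ell$ are analytic and non-constant, so $H_0$ has purely absolutely continuous spectrum. By Theorem \ref{main}, $H$ is unitarily equivalent to the restriction of $H_0$ to $\mathcal H_+$. This gives (a). Part (b) is immediate, and (c) follows from Theorem \ref{main} and \eqref{vel}.
\end{proof}

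\begin{thebibliography}{99}
\bibitem{BDN} S. Bachmann, W. Dybalski, P. Naaijkens, \emph{Lieb--Robinson bounds, Arveson spectrum and Haag--Ruelle scattering theory for gapped quantum spin systems}, Ann. Henri Poincar\'e 17 (2016), 1737--1791.
\bibitem{BS} M. Breeling, A. Soffer, \emph{Three-body dispersive scattering}, arXiv:1901.09438.
\bibitem{BKR} Ph. Briet, H. Kova\v r\'{\i}k, G. Raikov, \emph{Scattering in twisted waveguides}, J. Funct. Anal. 266 (2014), 1--35; arXiv:1109.2111.
\bibitem{D1} J. Derezi\'nski, \emph{The Mourre estimate for dispersive $N$-body Schr\"odinger operators}, Trans. Amer. Math. Soc. 317 (1990), 773--798.
\bibitem{D2} J. Derezi\'nski, \emph{Asymptotic completeness of long-range $N$-body quantum systems}, Ann. of Math. 138 (1993), 427--476.
\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
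\bibitem{Do} J. D. Dollard, \emph{Asymptotic convergence and the Coulomb interaction}, J. Math. Phys. 5 (1964), 729--738.
\bibitem{Ge} C. G\'erard, \emph{The Mourre estimate for regular dispersive systems}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991), 59--88.
\bibitem{GN} C. G\'erard, F. Nier, \emph{The Mourre theory for analytically fibered operators}, J. Funct. Anal. 152 (1998), 202--219.
\bibitem{Gra} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990), 73--101.
\bibitem{Gri} M. Griesemer, \emph{$N$-body quantum systems with singular potentials}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 69 (1998), 135--187.
\bibitem{IO} R. J. Iorio, M. O'Carroll, \emph{Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials}, Comm. Math. Phys. 27 (1972), 137--145.
\bibitem{Ka} T. Kato, \emph{Smooth operators and commutators}, Studia Math. 31 (1968), 535--546.
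\bibitem{Kr} J. Kruse, \emph{Mourre theory and asymptotic observables in local relativistic quantum field theory}, arXiv:2311.18680.
\bibitem{La} R. Lavine, \emph{Commutators and scattering theory I. Repulsive interactions}, Comm. Math. Phys. 20 (1971), 301--323.
\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956), 271--355.
\bibitem{SS1} I. M. Sigal, A. Soffer, \emph{The $N$-particle scattering problem: asymptotic completeness for short-range systems}, Ann. of Math. 126 (1987), 35--108.
\bibitem{SS2} I. M. Sigal, A. Soffer, \emph{Asymptotic completeness of $N$-particle long-range scattering}, J. Amer. Math. Soc. 7 (1994), 307--334.
\bibitem{SW} A. Soffer, X. Wu, \emph{The three-quasi-particle scattering problem: asymptotic completeness for short-range systems}, arXiv:2309.10178.
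\bibitem{Zi} L. Zieli\'nski, \emph{Asymptotic completeness for multiparticle dispersive charge transfer models}, J. Funct. Anal. 150 (1997), 453--470.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
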